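# False discovery control and the sharp testing boundary for Bayesian variable selection in sparse regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Posterior inclusion probabilities are routinely used to select variables in regression, but their frequentist false discovery theory has been confined to the sequence model. We develop it for high-dimensional regression with independent Gaussian covariates. A model drawn from a spike-and-slab posterior controls the false discovery rate (FDR) in finite samples. The usual "Bayesian FDR" rule has asymptotic worst-case FDR equal to its nominal level, with no condition on signal strength. We also find the exact minimax multiple testing risk, and the median probability model attains it adaptively whenever it is nontrivial.

## 1. Problem and results

### Setting

We observe $Y\in\mathbb R^n$, $n\ge3$, and $X\in\mathbb R^{n\times p}$ with columns $X_j$. We fit the Gaussian linear model $Y=X\theta+\sigma\varepsilon$ with a spike-and-slab prior $\Pi_0$. The support $S$ of $\theta$ has probability $\omega_{|S|}$, and the nonzero coordinates are i.i.d. with density $\gamma$. The prior on $\sigma^2$ is flat. Integrating it out gives the posterior
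$$\Pi(d\theta)\propto K(Y-X\theta)\,\Pi_0(d\theta),\qquad K(r)=\|r\|^{2-n}.$$
We write $\Pi[f;A]=\int_Af\,d\Pi$. We use two conditions.

* **(P1)** $\omega_{k+1}\le\alpha(k+1)\omega_k/p$ for all $k<p$.
* **(P2)** For fixed $0<\alpha_0\le\alpha<1$, we have $\omega_{k+1}\ge\alpha_0(k+1)\omega_k/p$ for $k<p/2$. Also $\gamma(x)\asymp(1+x^2)^{-1}$.

A Beta$(1,p/\alpha)$ prior on the inclusion weight, with a Cauchy slab, satisfies both.

Let $\ell_j=\Pi(\theta_j=0)$ and $t\in(0,1)$. The two standard selection rules are:

* the threshold rule $\mathcal T_t=\{j:\ell_j\le t\}$, which is the median probability model when $t=1/2$;
* the cumulative rule $\mathcal C_t$ of [10], which selects the $k$ smallest $\ell_j$, with $k$ maximal such that their average is at most $t$.

Note that $\mathcal T_t\subset\mathcal C_t$. Unless stated otherwise, the data follow
$$Y=X\theta^0+\varepsilon,\qquad X_{ij}\sim N(0,1/n),\quad\varepsilon_i\sim N(0,1),\quad\text{all independent}.\tag{M}$$
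Any fixed unknown noise level reduces to this one by rescaling. Let $S_0$ be the support of $\theta^0$. For a rule $\hat S$, put $\mathrm{FDP}=|\hat S\setminus S_0|/(1\vee|\hat S|)$, $\mathrm{FDR}=E\,\mathrm{FDP}$, and $\mathrm{FNR}=E|S_0\setminus\hat S|/(1\vee|S_0|)$. Throughout, $L=\log(p/s)$, $\Lambda=\log p$ and $\bar\Phi=1-\Phi$.

### Previous results

In the *sequence model* $X=I$:

* Castillo and Roquain [3] proved uniform FDR control for the empirical Bayes threshold rule when $s\le p^{1-c}$.
* Abraham, Castillo and Roquain [1] proved that the FDR of the cumulative rule tends to $t$ when all signals are strong.
* The same authors [2] showed that the minimax value of FDR+FNR tends to $\bar\Phi(b)$ for signals above $\sqrt{2L}+b$.
* Banerjee, Castillo and Villers [4] obtained analogues for the horseshoe. They treat regression by simulation and leave its theory open.

In *regression*:

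* Posterior contraction is known, as is selection consistency under a beta-min condition [5].
* Frequentist FDR control has been obtained by adding a separate calibration device to Bayesian statistics, such as conditional randomisation [6] or mirror variables [7]. These results do not cover $\mathcal T_t$ or $\mathcal C_t$.
* Ndaoud and Tsybakov [8] gave near-optimal bounds on the minimax Hamming risk.
* Reeves, Xu and Zadik [9] proved an all-or-nothing transition for $s\le p^{1/2-c}$ and large signal-to-noise ratio. They left larger $s$ and small ratios open. Sparsities $p^{1-c}$ with small $c$ are treated in [11].

### New results

Write $(x)_d=x(x-1)\cdots(x-d+1)$ and $0/0=0$. The first theorem does not assume (M), linearity or sparsity.

**Theorem 1 (finite samples).** Assume (P1), with any slab, and suppose $Y$ has a density given $X$. Let $H_0$ be a set of indices such that each $X_j$, $j\in H_0$, has a rotation-invariant law and is independent of $(Y,X_{-j})$. Put $V=|S\cap H_0|$. Then for every $d\ge1$,
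$$E\,\Pi\Big[\frac{(V)_d}{(|S|)_d}\Big]\le\Big(\frac{\alpha|H_0|}{p}\Big)^d .$$
In particular, a model drawn from the posterior has FDR at most $\alpha$ for the null set $H_0$. Moreover, let $u_j=\Pi[1/|S|;\,j\in S]$. The largest set $\hat S$ with $u_j\ge\alpha/(t|\hat S|)$ for all $j\in\hat S$ has FDR at most $t$.

**Theorem 2 (uniform FDR control).** Assume (P1) and (P2). Suppose $\log p\le s\le p^{1-c_0}$ for a fixed $c_0\in(0,1)$, and $s\log^2p=O(n)$. Then, as $p\to\infty$,
$$\sup_{\|\theta^0\|_0\le s}\mathrm{FDR}(\mathcal T_t)\to0,\qquad\sup_{\|\theta^0\|_0\le s}\mathrm{FDR}(\mathcal C_t)\to t .$$

For the next theorem, define
$$a_*^2=\frac ns\big(e^{2sL/n}-1\big),\qquad\kappa_n=\frac{s(2L)^{3/2}}{2n}.$$
Let $\Theta_b$ be the set of vectors with exactly $s$ nonzero entries, each of modulus at least $a_*+b$.

**Theorem 3 (sharp boundary).** Suppose $s\to\infty$, $p/s\to\infty$, $sL/n\to0$ and $\kappa_n\to\kappa\in[0,\infty]$. Fix $b\ne0$. Let $u$ be the unique solution with the sign of $b$ of
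$$u=b+\kappa\big(\Phi(u)-\tfrac12\big),$$
with $u=\operatorname{sign}(b)\cdot\infty$ if $\kappa=\infty$. Then
$$\inf_{\hat S}\sup_{\theta^0\in\Theta_b}(\mathrm{FDR}+\mathrm{FNR})\to\rho_*:=\bar\Phi(u).$$
If $\rho_*<1$ and (P1), (P2) hold, then uniformly on $\Theta_b$:

* both $\mathcal T_t$ and $\mathcal C_t$ have FNR at most $\rho_*+o(1)$;
* $\mathrm{FDR}(\mathcal T_t)\to0$ and $\mathrm{FDR}(\mathcal C_t)\le t+o(1)$.

Since $a_*-\sqrt{2L}\to\kappa/2$, the sequence-model risk curve of [2] holds in this regime exactly when $n\gg sL^{3/2}$. The curve has a jump at $b=0$ once $\kappa>\sqrt{2\pi}$, and it is a step function when $\kappa=\infty$.

The lower-bound argument also answers both recovery questions of [9].

**Theorem 4 (all or nothing).** Let $\theta^0=a\mathbf 1_{S_0}$, with $S_0$ uniform among sets of size $s\ge1$, and let $p/s\to\infty$. The ratio $\mathrm{snr}=sa^2/n>0$ may vary arbitrarily. Put $n_*=2sL/\log(1+\mathrm{snr})$ and fix $\epsilon>0$. The minimum mean squared error for $\mathbf 1_{S_0}$, divided by $s$, tends to $1$ if $n\le(1-\epsilon)n_*$. It tends to $0$ if $n\ge(1+\epsilon)n_*$.

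Finally, independence of the covariates cannot be replaced by good conditioning.

**Proposition 5.** Assume (P1) and (P2). There are Gaussian designs, with $\Sigma=EX^\top X$ of unit diagonal and $\|\Sigma-I\|_{\rm op}\to0$, and vectors $\theta^0$ in the range of Theorem 2, for which $\mathrm{FDR}(\mathcal T_t)\to1$ and $\liminf\mathrm{FDR}(\mathcal C_t)\ge1-t$.

All results concern the exact posterior. We do not address its computation.

### Origin of the ideas

The plan comes from [1], which builds on [3, 12]. One brackets the learned sparsity level by deterministic solutions of a monotone score equation. One then shows that selected nulls have $\ell$-values near one, so that the posterior FDR counts actual errors.

In regression the posterior is not a product. We replace the score equation by the exact identity (3) below and use leave-one-out ("cavity") arguments. We also use Newton's theorem for $K$, familiar from Stein's harmonic prior. The last rule in Theorem 1 is the e-BH procedure [13]. Lemma 11 uses a form of the planting trick [14].

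## 2. Exact inequalities and the proof of Theorem 1

The posterior is almost surely proper, because $y\mapsto\int K(y-X\theta)\Pi_0(d\theta)$ is locally integrable.

Newton's theorem says that the average of $K$ over the sphere with centre $r$ and radius $q$ is $\max(\|r\|,q)^{2-n}$. Hence
$$E\,K(r-\Xi)\le K(r)\quad\text{for every rotation-invariant random vector }\Xi.\tag1$$

Let $\Pi_{-I}=\Pi(\cdot\mid S\cap I=\emptyset)$. This measure depends only on $(Y,X_{-I})$, and its normalising constant is at most that of $\Pi$. By (P1), $\omega_{k+d}\le(\alpha/p)^d(k+d)_d\,\omega_k$. So for $I\subset H_0$ with $|I|=d$,
$$\Pi\Big[\frac1{(|S|)_d};\,I\subset S\Big]\le\Big(\frac\alpha p\Big)^d\,\Pi_{-I}\Big[\int\frac{K(Y-X\theta-X_I\beta)}{K(Y-X\theta)}\gamma^{\otimes I}(d\beta)\Big].$$
The vector $X_I\beta$ is rotation invariant and independent of $(Y,X_{-I})$. By (1), the right side has expectation at most $(\alpha/p)^d$. Summing over ordered $d$-tuples of distinct elements of $H_0$ proves the moment bound.

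The case $d=1$ gives $Eu_j\le\alpha/p$ for $j\in H_0$. The last rule has $\mathrm{FDP}\le(t/\alpha)\sum_{j\in H_0}u_j$, so its FDR is at most $t$. ∎

**A tail bound.** Let $\alpha<1$ and $\alpha'=(1+\alpha)/2$. Take $d=\lfloor(\alpha'-\alpha)m/2\rfloor$. If $|S|\ge m$ and $V\ge\alpha'|S|$, then $(V)_d/(|S|)_d\ge((\alpha+\alpha')/2)^d$. Therefore
$$E\,\Pi(|S|\ge m,\ V\ge\alpha'|S|)\le Ce^{-cm}.\tag2$$

**The score identity.** Put $w_k=\omega_{k+1}/\omega_k$ and
$$r_j(\theta)=Y-X_{-j}\theta_{-j},\qquad H_j(\theta)=\int\frac{K(r_j(\theta)-\beta X_j)}{K(r_j(\theta))}\gamma(\beta)\,d\beta .$$
Then
$$\Pi\Big[\frac{w_{|S|}}{|S|+1}\sum_{j\notin S}H_j\Big]=\Pi(S\ne\emptyset)\le1.\tag3$$
Indeed, let $f\ge0$ depend on $\theta$ only through $\theta_{-j}$. Integrating out $\theta_j$ gives the first of the relations
$$\Pi[f;\,j\in S]=\Pi[f\,w_{|S|}H_j;\,j\notin S],\qquad\Pi[f;\,j\notin S]\le\Pi_{-j}[f],\tag4$$
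and the second is immediate. Taking $f=1/(|S\setminus\{j\}|+1)$ and summing over $j$ gives (3).

## 3. Three lemmas

In this section we assume (M), (P1), (P2), $|S_0|\le s$, $s\to\infty$, $p/s\to\infty$ and $\delta:=sL/n\to0$. We take $H_0=S_0^c$. To prove uniform statements, we fix an arbitrary sequence of vectors $\theta^0$ and pass to subsequences freely. "W.h.p." means with probability tending to one.

Let $C_1=2/(1-\alpha')$. Standard Gaussian bounds and a union bound over $e^{O(sL)}$ supports show that the following event $\mathcal E$ holds w.h.p.: $\|\varepsilon\|^2=(1+o(1))n$, and for all $(C_1+2)s$-sparse $v,v'$,
$$|\langle Xv,Xv'\rangle-\langle v,v'\rangle|\lesssim\sqrt\delta\,\|v\|\|v'\|,\qquad|\langle\varepsilon,Xv\rangle|\lesssim\sqrt{sL}\,\|v\|.\tag5$$

Put $\psi(x)=\frac n2\log(1+x/n)$ and $\Gamma=\prod_{j\in S_0}\gamma(\theta^0_j)$. For $k\le s$, $U\subset S_0$ and $x\ge s$,
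$$\omega_k=e^{-kL+O(s)},\qquad\gamma^{\otimes U}\{\|\theta_U-\theta^0\|^2\le x\}\le\Gamma\,(Cx/s)^{2s},\tag6$$
where $\theta_U$ is extended by zeros.

The first relation follows from $1-\alpha\le\omega_0\le1$ and $e^{-s}\le k!/s^k\le1$. For the second, use $\gamma(y)/\gamma(y')\lesssim1+(y-y')^2$ on $U$ and $1/\gamma(y')\lesssim1+y'^2$ on $S_0\setminus U$. By the AM–GM inequality, the density on the ball is at most $\Gamma(Cx/s)^s$. The ball has volume at most $(Cx/s)^{s/2}$.

**Lemma 6 (contraction).** For some constant $C_2$, the set $G=\{|S|\le C_1s,\ \|\theta-\theta^0\|^2\le C_2sL\}$ satisfies $E\,\Pi(G)\to1$.

*Proof.* If $|S|>C_1s$, then $V\ge|S|-2s\ge\alpha'|S|$. So (2) gives the bound on the size.

Work on $\mathcal E$. Integrating over $\{S=S_0,\ \|\theta-\theta^0\|_\infty\le1\}$ shows that the normalising constant of $\Pi$ is at least $K(\varepsilon)\Gamma e^{-CsL}$.

Let $x=2^iC_2sL$ with $i\ge0$ and $C_2$ large. On the shell $\{|S|\le C_1s,\ x\le\|\theta-\theta^0\|^2\le2x\}$, (5) gives $\|Y-X\theta\|^2\ge\|\varepsilon\|^2(1+x/4n)$. Hence $K(Y-X\theta)\le K(\varepsilon)e^{-\psi(x)/5}$. By (6), the shell has posterior mass at most
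$$\exp\{CsL+2s\log(Cx/s)-\psi(x)/5\}.$$
The function $\psi(2x)-\psi(x)$ is increasing, and $\psi(x)\sim x/2$ for $x=O(sL)$. So the exponent is at most $-(i+1)sL$. Sum over $i$. ∎

Define $G_j=\{|S\setminus\{j\}|\le C_1s,\ \|(\theta-\theta^0)_{-j}\|^2\le C_2sL\}\supset G$, and
$$Z_j(\theta)=\sqrt n\cos\angle(X_j,r_j(\theta)),\qquad h(z)=\frac{(1-z^2/n)^{-(n-4)/2}}{3+z^2}.$$
For large $n$, differentiation shows that $h$ increases on $[0,\sqrt n)$ and that
$$z-1\le(\log h)'(z)\le2z\qquad(0\le z\le\sqrt{n/2}).\tag7$$
Also $h(z)\asymp e^{z^2/2}/(3+z^2)$ when $z^4=O(n)$.

**Lemma 7 (Bayes factors).** On $\mathcal E$, for all $j$ and $\theta\in G_j$, we have $\|r_j(\theta)\|^2\ge n/2$ and $H_j(\theta)\asymp h(|Z_j(\theta)|)$.

*Proof.* We have $r_j(\theta)=\varepsilon+\theta^0_jX_j+D$ with $\|D\|^2\lesssim sL$. Write $r_j(\theta)=\hat\beta X_j+r_\perp$ with $r_\perp\perp X_j$. Then $\|r_\perp\|^2\sim n$, and $\tau:=\|r_\perp\|/(\sqrt n\|X_j\|)\to1$.

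With $z=Z_j(\theta)$, we have $\hat\beta^2=\tau^2z^2/(1-z^2/n)$ and
$$H_j=(1-z^2/n)^{-(n-2)/2}\int(1+y^2/n)^{-(n-2)/2}\,\tau\gamma(\hat\beta+\tau y)\,dy .$$
The ratio $\gamma(\hat\beta+\tau y)/\gamma(\hat\beta)$ lies between constant multiples of $(1+y^2)^{-1}$ and $1+y^2$. So the integral is of order $(1+\hat\beta^2)^{-1}\asymp(1-z^2/n)/(3+z^2)$. ∎

For $0<\eta\le\min(t,1-t)$, let
$$V_\eta=\#\{j\notin S_0:\ell_j\le1-\eta\},\qquad D_\eta=\#\{j\in S_0:\ell_j\le\eta\}.$$
At most $t|\mathcal C_t|/(1-\eta)$ members of $\mathcal C_t$ have $\ell_j>1-\eta$. Hence
$$\mathrm{FDP}(\mathcal T_t)\le\frac{V_\eta}{1\vee D_\eta},\qquad\mathrm{FDP}(\mathcal C_t)\le\frac t{1-\eta}+\frac{V_\eta}{1\vee D_\eta}.\tag8$$

**Lemma 8 (null $\ell$-values are near one).** For fixed $\eta$ and deterministic $1\le m=O(s)$,
$$V_\eta\,\mathbf 1\{\Pi(|S|>m)\le\eta/4\}=o_P(m).$$

*Proof.* Fix $B$. Split $H_j=H_j^>+H_j^\le$ according to whether $|\beta|>B$ in the integral. For $j\notin S_0$, set
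$$A_j=\Pi_{-j}[H_j^>],\qquad A_j'=\mathbf 1\{\|X_j\|\le2\}\,\Pi_{-j}[H_j^\le;\ \|r_j\|^2\ge n/2].$$
By (1), $EA_j\le\gamma(|\beta|>B)$.

If $\|X_j\|\le2$ and $\|r_j\|^2\ge n/2$, then for large $n$,
$$H_j^\le\le\exp\big(2Bn|\langle X_j,r_j\rangle|/\|r_j\|^2\big).$$
Given $(Y,X_{-j})$, the variable $n\langle X_j,r_j\rangle/\|r_j\|^2$ is centred Gaussian with variance at most 2. Jensen's inequality gives $E(A_j')^2\le C_B$.

Suppose $\mathcal E$ holds, $\Pi(G^c)\le\eta/4$ and $\Pi(|S|>m)\le\eta/4$. By (4), each index counted by $V_\eta$ satisfies $\eta/2\le(m/p)(A_j+A_j')$. The expected number of null indices satisfying this inequality is at most
$$\frac{4m}\eta\gamma(|\beta|>B)+\frac{16C_Bm^2}{\eta^2p}.$$
Divide by $m$, let $p\to\infty$, and then let $B\to\infty$. ∎

From now on, for $j\in S_0$, put
$$\xi_j=\sqrt n\,\langle X_j,\varepsilon\rangle/\|\varepsilon\|,\qquad z_j=\theta^0_j+\xi_j .$$
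The $\xi_j$ are i.i.d. standard normal.

## 4. Proof of the upper bounds in Theorem 2

Here $L\asymp\Lambda$, $\delta\lesssim1/\Lambda$ and $n\gtrsim\Lambda^3$. We add two requirements to $\mathcal E$, both of which hold w.h.p. The first is $\max_j|\xi_j|\le2\sqrt\Lambda$. The second is that $\|\varepsilon\|/\sqrt n$ and all $\|X_j\|$ equal $1+O(1/\Lambda)$.

### Comparison with independent statistics

**Lemma 9.** For $j\in S_0$, there are random variables $\Omega_j(\theta_{-j})\ge1$ with $E(\Pi_{-j}[\Omega_j]\mid z_j)\le2$ and the following property. On $\mathcal E$, for $\theta\in G_j$ and $0\le x\le2\sqrt\Lambda$,
$$|z_j|\le x\ \Rightarrow\ H_j\lesssim h(x)\,\Omega_j,\qquad|z_j|\ge x\ \Rightarrow\ H_j\gtrsim h(x)/\Omega_j .$$

*Proof.* Let $r^0=\varepsilon+\theta_j^0X_j$, and condition on $X_{-j}$, $r^0$, $\|X_j\|$ and $\langle X_j,r^0\rangle$. These determine $\Pi_{-j}$, all the vectors $r_j(\theta)$, and $z_j$. By rotation invariance, the component of $X_j$ orthogonal to $r^0$ still has a uniform direction.

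Let $N/\sqrt{n-1}$ be the absolute cosine of the angle between the components of $X_j$ and $r_j(\theta)$ orthogonal to $r^0$. Set $N=0$ if the latter component vanishes. Put $\Omega_j=e^{N^2/4}$. The conditional even moments of $N$ are at most those of a standard normal, so $\Omega_j$ has conditional mean at most $\sqrt2$.

Let $Z=Z_j(\theta^0)$. On $\mathcal E$, decomposing $r^0$ along $X_j$ gives
$$Z/\sqrt{1-Z^2/n}=z_j(1+O(1/\Lambda))+O(\Lambda^{-1/2}).$$
The angle $\vartheta$ between $r_j(\theta)$ and $r^0$ is $O(\sqrt\delta)=O(\Lambda^{-1/2})$, and
$$|Z_j(\theta)-Z\cos\vartheta|\le2N\sin\vartheta .$$
Put $d=C(1+N)/\sqrt\Lambda$, which is $o(\sqrt n)$. Then $|z_j|\le x$ implies $|Z_j(\theta)|\le x+d$, and $|z_j|\ge x$ implies $|Z_j(\theta)|\ge x-d$.

By (7), these shifts change $\log h$ by at most $2xd+d^2\le C'+N^2/4$. Now apply Lemma 7. ∎

### The deterministic score equation

For $1\le m\le p^{1-c_0/2}$, define $\zeta_m>0$ by $h(\zeta_m)=p/m$. With $x_0=c_0\sqrt\Lambda/4$, we have $x_0\le\zeta_m\le2\sqrt\Lambda$. Let
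$$J=\{j:|\theta^0_j|\ge x_0\},\qquad P_j(x)=\bar\Phi(x-|\theta^0_j|),\qquad Q(m)=\frac1m\sum_{j\in J}P_j(\zeta_m).$$
Note that $P_j(x)\le P(|z_j|\ge x)\le2P_j(x)$.

The Gaussian hazard rate at $y$ is at most $y_++1$. With (7), this gives, for $j\in J$ and $x_0\le x\le2\sqrt\Lambda$,
$$(\log hP_j)'(x)\ge\min(x,|\theta_j^0|)-2\ge x_0/2 .\tag9$$
On this range $(\log h)'\le4\sqrt\Lambda$. Since $Q(m)=p^{-1}\sum_{j\in J}(hP_j)(\zeta_m)$, it follows that
$$Q(m')\le(m/m')^{c_1}Q(m)\quad\text{for }m\le m',\qquad c_1=c_0/32.\tag{10}$$

We also have
$$\frac1p\sum_{j\in S_0}E\,h(|z_j|\wedge\zeta_m)\lesssim Q(m)+o(1).\tag{11}$$
To see this, bound each expectation by $h(x_0)+2\int_{x_0}^{\zeta_m}h'P_j$. For $j\in J$, this is $O((hP_j)(\zeta_m))$, by (9) and $P_j(x_0)\ge1/2$. For $j\notin J$, we have $(hP_j)(x)\lesssim e^{xx_0}\le p^{c_0/2}$. So the indices outside $J$ contribute $O(\Lambda p^{-c_0/2})$ in total.

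Let $m_*=\min\{m\ge1:Q(m)\le1\}$. Then $m_*\le s$, and $Q(m_*)=1$ if $m_*>1$. We show that $m_*$ brackets the posterior model size.

### Upper bracket

Let $m=Bm_*$ with $B>1$ fixed. Then
$$(1-\alpha')\,\Pi(G,\ |S|\ge m,\ V<\alpha'|S|)\le\sum_{j\in S_0}\Pi[1/|S|;\ j\in S,\ G,\ |S|\ge m].$$
The $j$th term is at most $1/m$. By (4), it is also at most $p^{-1}\Pi_{-j}[H_j;G_j]$. By Lemma 9, on $\mathcal E$ it is therefore at most $Cp^{-1}h(|z_j|\wedge\zeta_m)\Pi_{-j}[\Omega_j]$. Now (2), (10) and (11) give
$$\limsup E\,\Pi(|S|\ge Bm_*)\lesssim B^{-c_1}.$$
Applying Lemma 8 and letting $B\to\infty$ yields
$$V_\eta=o_P(m_*).\tag{12}$$
If $m_*$ is bounded, then $V_\eta=0$ w.h.p., and (8) finishes the proof. So assume $m_*\to\infty$.

### Lower bracket

Let $m=m_*/B$ with $B$ large and fixed. Put $J_B=\{j\in J:|z_j|\ge\zeta_m\}$. By (10),
$$\mu:=E|J_B|\ge mQ(m)\ge B^{c_1}m\to\infty.$$
The $z_j$ are independent, so $|J_B|\ge\mu/2$ w.h.p.

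Fix $y>1$. Call $j$ *bad* for $\theta$ if $j\in J_B\setminus S$ and $\Omega_j>y$. By (4) and Lemma 9,
$$E\,\Pi[\#\text{ bad indices}]\le2\mu/y.\tag{13}$$
On $\mathcal E$, for $\theta\in G$, every other $j\in J_B\setminus S$ has $H_j\gtrsim p/(ym)$.

Work on $\mathcal E\cap\{|J_B|\ge\mu/2\}$. Suppose $\theta\in G$ has $|S|\le m$ and at most $\mu/8$ bad indices. Since $m\le\mu/8$, at least $\mu/4$ indices of $J_B\setminus S$ are not bad. So $\sum_{j\notin S}H_j\gtrsim pB^{c_1}/y$. By (3) and (P2), such $\theta$ have posterior mass $O(yB^{-c_1})$.

Taking $y=B^{c_1/2}$ and using (13), we obtain
$$\limsup E\,\Pi(|S|\le m_*/B)\lesssim B^{-c_1/2}.\tag{14}$$

### Counting true discoveries

Keep the same set $J_B$, but now take $y=B^{1/4}$. Suppose $\theta\in G$, $|S|>m_*/\sqrt B$, and $j\in J_B\setminus S$ is not bad. Then $w_{|S|}H_j\gtrsim B^{1/4}$.

By (4), $\Pi[w_{|S|}H_j;j\notin S]\le1$. So on $\mathcal E$, for $j\in J_B$,
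$$\ell_j\le\Pi(G^c)+\Pi(|S|\le m_*/\sqrt B)+\Pi(j\text{ is bad})+CB^{-1/4}.$$
By (13) and (14), the average of $\ell_j$ over $J_B$ has expectation at most $CB^{-c_1/4}+o(1)$. Markov's inequality gives $D_\eta\ge|J_B|/2\ge m_*/(4B)$ with probability at least $1-CB^{-c_1/4}/\eta-o(1)$.

Since $B$ is arbitrary, (12) implies $V_\eta/(1\vee D_\eta)\to0$ in probability. Using (8) and letting $\eta\downarrow0$, we get $\mathrm{FDR}(\mathcal T_t)\to0$ and $\limsup\mathrm{FDR}(\mathcal C_t)\le t$. The end of Section 5 shows that the value $t$ is attained.

## 5. The upper bound in Theorem 3

Let $\theta^0\in\Theta_b$. For $W\subset S_0$, define
$$\rho_W=|W|/s,\qquad F(W)=\psi(\|z_W\|^2)-L|W| .$$
Call $W$ a *near-minimiser* if $F(W)\le\min F+o(s\sqrt L)$. Here and below, the $o(\cdot)$ terms are deterministic, and the statements hold w.h.p., uniformly over subsets of $S_0$.

### The missed set is a near-minimiser

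W.h.p., $\|\xi\|^2\le2s$, and both $\|X_{S_0}^\top X_{S_0}-I\|_{\rm op}$ and $|\|\varepsilon\|^2/n-1|$ are $O(\sqrt{s/n})$. Let $\theta$ be supported in $S_0$ with $\|\theta-\theta^0\|^2=O(sL)$. Expanding the square gives
$$n\|Y-X\theta\|^2/\|\varepsilon\|^2=n+\|z-\theta\|^2+O\big(s+sL\sqrt{s/n}\big).$$
Since $\delta\to0$ and $\psi$ is Lipschitz,
$$\frac n2\log\frac{\|Y-X\theta\|^2}{\|\varepsilon\|^2}=\psi(\|z-\theta\|^2)+o(s\sqrt L).\tag{15}$$
The same formula holds for $\log\{K(\varepsilon)/K(Y-X\theta)\}$.

For $U\subset S_0$, put $W=S_0\setminus U$. Let $\mathcal N(U)$ be the integral of $K(Y-X\theta)$ against $\Pi_0$ over
$$\{S\cap S_0=U,\ \|\theta_U-\theta^0\|^2\le C_2sL\}.$$
By (P1),
$$\Pi_0(S\cap S_0=U)\le\omega_{|U|}\sum_{d\ge0}\binom{|U|+d}{d}\alpha^d=\omega_{|U|}(1-\alpha)^{-|U|-1}.$$
Condition on $(Y,X_{S_0})$ and use (1) to integrate out all the null columns. Then (6) and (15) give
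$$E[\mathcal N(U)\mid Y,X_{S_0}]\le K(\varepsilon)\,\Gamma\,e^{-sL-F(W)+o(s\sqrt L)}.$$
By Markov's inequality, with probability at least $1-2^{-s}$, every $\mathcal N(U)$ is at most $4^s$ times its conditional mean.

For the denominator, let $W_0$ minimise $F$. Since $F(W_0)\le F(\emptyset)=0$, we have $\|z_{W_0}\|^2=O(sL)$. Integrate over those $\theta$ with $S=S_0\setminus W_0$ and $|\theta_j-z_j|\le1$ on $S$. This box has slab mass at least $\Gamma e^{-O(s)}$, because $\|\xi\|^2\le2s$. So by (6) and (15), the normalising constant is at least
$$K(\varepsilon)\,\Gamma\,e^{-sL-\min F-o(s\sqrt L)}.$$

There are only $2^s$ sets $U$. Together with Lemma 6, these bounds show that $S_0\setminus S$ is a near-minimiser with posterior probability $1-o_P(1)$.

### Locating the near-minimisers

Let $\tilde\xi_j=\operatorname{sign}(\theta^0_j)\xi_j$. Let $W_*$ consist of the $\lfloor\rho_*s\rfloor$ indices with the smallest $\tilde\xi_j$.

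**Lemma 10.** W.h.p., every near-minimiser satisfies $|W\setminus W_*|=o(s)$. If $\theta^0=(a_*+b)\mathbf 1_{S_0}$, it also satisfies $|W_*\setminus W|=o(s)$.

*Proof.* We have $\psi(sa_*^2)=sL$ and $a_*^2\sim2L$. Define
$$g_n(\rho)=\frac{\psi(\rho sa_*^2)-\rho sL}{sa_*},\qquad\Psi_n(\rho)=g_n(\rho)+b\rho+\int_0^\rho\Phi^{-1}.$$
The function $g_n$ vanishes at 0 and 1, and $g_n''=-(1+o(1))\kappa_n$ uniformly. So $g_n$ is concave and equals $(1+o(1))\kappa_n\rho(1-\rho)/2$. We claim that
$$\Psi_n(\rho_n)\le\Psi_n(\rho_*)+o(1)\ \Longrightarrow\ \rho_n\to\rho_*.\tag{16}$$

If $\kappa=\infty$, the hypothesis forces $\rho_n(1-\rho_n)\to0$. The sign of $b$ then selects the endpoint.

If $\kappa<\infty$, then $\Psi_n$ converges uniformly to a continuous function $\Psi$ with
$$\Psi(\rho)-\Psi(1-\rho)=b(2\rho-1),\qquad\Psi'(\bar\Phi(u))=b+\kappa(\Phi(u)-\tfrac12)-u.$$
Suppose $b>0$. Every minimiser lies in $[0,1/2]$. The last expression is concave in $u\ge0$, positive at $0$, and tends to $-\infty$. It therefore has exactly one positive zero, and $\rho_*$ is the unique minimiser. The case $b<0$ is symmetric. This proves (16).

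Now put
$$F_0(W)=g_n(\rho_W)+\frac1s\sum_{j\in W}(b+\tilde\xi_j).$$
The empirical quantile function of the $\tilde\xi_j$ converges to $\Phi^{-1}$ in $L^1$. Hence $F_0(W)\ge\Psi_n(\rho_W)-o(1)$ for all $W$, and $F_0(W_*)=\Psi_n(\rho_*)+o(1)$. Concavity of $g_n$ gives
$$F_0(W)+F_0(W_*)\ge F_0(W\cup W_*)+F_0(W\cap W_*).\tag{17}$$

Let $y_j=(z_j^2-a_*^2)/(2a_*)$. Then $y_j\ge|z_j|-a_*\ge b+\tilde\xi_j$. Whenever $\|z_W\|^2=O(sL)$, the mean value theorem gives
$$\frac{F(W)}{sa_*}=g_n(\rho_W)+\frac{1+o(1)}s\sum_{j\in W}y_j .$$
This applies to any near-minimiser, and shows that $\sum_Wy_j\le o(s)$. The negative parts of the $y_j$ sum to $O(s)$, so $\sum_W|y_j|=O(s)$. For $W$ and its subsets, the factor $1+o(1)$ can therefore be replaced by an additive error $o(1)$.

Using $y_j\ge b+\tilde\xi_j$ on $W\setminus W_*$, and then (17),
$$o(1)\ge\frac{F(W)-F(W\cap W_*)}{sa_*}\ge F_0(W)-F_0(W\cap W_*)-o(1)\ge\Psi_n(\rho_{W\cup W_*})-\Psi_n(\rho_*)-o(1).$$
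By (16), $|W\setminus W_*|=o(s)$.

If $\theta^0=(a_*+b)\mathbf 1_{S_0}$, then $\sum_j|y_j-b-\tilde\xi_j|=o(s)$. So $F/(sa_*)=F_0+o(1)$ on all sets. By (17),
$$o(1)\ge F_0(W)-F_0(W\cup W_*)\ge\Psi_n(\rho_{W\cap W_*})-\Psi_n(\rho_*)-o(1).$$
By (16), $|W_*\setminus W|=o(s)$. ∎

### Conclusion

Applying Lemma 10 to $W=S_0\setminus S$ gives
$$\sum_{j\in S_0\setminus W_*}\ell_j=\Pi\big[|W\setminus W_*|\big]=o_P(s).\tag{18}$$
Hence $D_\eta\ge(1-\rho_*-o_P(1))s$, which bounds the FNR of both rules. Lemma 8 with $m=C_1s$ gives $V_\eta=o_P(s)$. If $\rho_*<1$, the FDR bounds follow from (8). If $\rho_*=1$, the empty rule has risk $\rho_*$.

**Completion of Theorem 2.** Pass to a subsequence on which $\kappa_n$ converges in $[0,\infty]$. Take $\theta^0\in\Theta_b$ with $b>0$, so that $\rho_*\le\bar\Phi(b)$.

If $\mathcal C_t$ selects every index, its FDP is $1-s/p$. Otherwise, by maximality, its average $\ell$-value is at least $t-1/|\mathcal C_t|$. By (18), the signals contribute at most $(\rho_*+o_P(1))s$ to the sum of the $\ell$-values, and $|\mathcal C_t|\ge(1-\rho_*-o_P(1))s$. So
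$$\mathrm{FDP}(\mathcal C_t)\ge t-\frac{\rho_*}{1-\rho_*}-o_P(1).$$
Letting $b\to\infty$ finishes the proof. ∎

## 6. The lower bound in Theorem 3, and Theorem 4

Let $\theta^0=a\mathbf 1_{S_0}$, with $S_0$ uniform among sets of size $s$. Write $\varphi_v$ for the $N(0,vI_n)$ density. The true posterior on sets of size $s$ is $\Pi^{\rm B}(S)\propto\varphi_1(Y-aX\mathbf 1_S)$.

For a set $U$ of size $s-k$, put
$$v=1+ka^2/n,\qquad M(U)=\binom{p-|U|}{k}\varphi_v(Y-aX\mathbf 1_U).$$

**Lemma 11.** For any $n,p,s,a$ and $x>0$, with probability at least $1-2^{s+1}e^{-x}$,
$$\Pi^{\rm B}(S\cap S_0=U)\le e^{2x}\frac{M(U)}{\max_{U'\subset S_0}M(U')}\qquad\text{for all }U\subset S_0 .$$

*Proof.* Given $(S_0,Y,X_{S_0})$, the sum $\sum_{S\cap S_0=U}\varphi_1(Y-aX\mathbf 1_S)$ has mean at most $M(U)$, by Gaussian convolution. So it exceeds $e^xM(U)$ with probability at most $e^{-x}$.

Next fix $U$, and let $\mathcal Z(U)=\sum_{S\supset U}\varphi_1(Y-aX\mathbf 1_S)$. Given $X$ and the event $U\subset S_0$, the density of $Y$ is $\mathcal Z(U)/\binom{p-|U|}k$. Integrating this density over $\{\mathcal Z(U)\le e^{-x}M(U)\}$ shows that this event has conditional probability at most $e^{-x}$. By symmetry of the columns outside $U$, the same bound holds given any particular $S_0\supset U$.

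The normalising constant of $\Pi^{\rm B}$ is at least every $\mathcal Z(U)$. A union bound over $U\subset S_0$ finishes the proof. ∎

With $W=S_0\setminus U$, the variable $\chi_W=\|\varepsilon+aX\mathbf 1_W\|^2/v$ is $\chi^2_n$, and
$$\log M(U)=L|W|-\tfrac n2\log(2\pi v)-\tfrac12\chi_W+O(s).\tag{19}$$
Below, "const" denotes a term that does not depend on $U$.

**Lower bound in Theorem 3.** Take $a=a_*+b$ and $x=2s$. W.h.p., $\chi_W/n=1+O(\sqrt{s/n})$ for all $W$. So $\chi_W=n+n\log(\chi_W/n)+O(s)$. By (19), and by (15) at $\theta=a\mathbf 1_U$,
$$\log M(U)=\text{const}-F(W)+o(s\sqrt L).$$
By Lemma 11, $S_0\setminus S$ is a near-minimiser with $\Pi^{\rm B}$-probability $1-o_P(1)$.

Put $\pi_j=\Pi^{\rm B}(j\in S)$. The second part of Lemma 10 gives $\sum_{j\in W_*}\pi_j=o_P(s)$. So for fixed $\eta>0$,
$$E\,\#\{j\in S_0:\pi_j>\eta\}\le(1-\rho_*+o(1))s .$$
For any rule with $|\hat S|\le Bs$,
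$$E\,\#\{j\in\hat S\cap S_0:\pi_j\le\eta\}=E\sum_{j\in\hat S}\pi_j\mathbf 1\{\pi_j\le\eta\}\le\eta Bs .$$
Its Bayes FNR is therefore at least $\rho_*-\eta B-o(1)$.

For a general rule, replace $\hat S$ by $\emptyset$ whenever $|\hat S|>Bs$. On that event the FDP was at least $1-1/B$, so the total loss increases by at most $1/B$. Thus every rule has Bayes risk at least $\rho_*-\eta B-1/B-o(1)$. Let $\eta\downarrow0$ and then $B\to\infty$. ∎

**Proof of Theorem 4.** Take $x=s\sqrt L$ and put $\lambda=n/n_*$. Let $g=(\varepsilon+aX\mathbf 1_W)/\sqrt v$. The Gaussian vectors $g-\varepsilon$ and $g+\varepsilon$ are independent. So $\chi_W-\chi_\emptyset$ is $2\sqrt{1-1/v}$ times a sum of $n$ products of independent standard normals.

We have $n(1-1/v)\le n\log(1+\mathrm{snr})=2\lambda sL$. By Bernstein's inequality and a union bound, w.h.p. all $W$ satisfy
$$|\chi_W-\chi_\emptyset|\lesssim\sqrt{\lambda sLx}+x=o((1+\lambda)sL).$$
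Then (19) becomes
$$\log M(U)=\text{const}+sL\{f(\rho_W)+o(1+\lambda)\},\qquad f(\rho)=\rho-\lambda\frac{\log(1+\rho\,\mathrm{snr})}{\log(1+\mathrm{snr})}.$$
The function $f$ is convex, with $f(0)=0$ and $f(1)=1-\lambda$. Hence:

* if $\lambda\le1-\epsilon$, then $f(1)-f(\rho)\ge\epsilon(1-\rho)$;
* if $\lambda\ge1+\epsilon$, then $f(0)-f(\rho)\ge(\lambda-1)\rho$.

Sum the bound of Lemma 11 over the $2^s$ sets $U$. It follows that $E\,\Pi^{\rm B}[|S\cap S_0|]/s$ tends to 0 in the first case and to 1 in the second. The minimum mean squared error equals $s-E\,\Pi^{\rm B}[|S\cap S_0|]$. ∎

## 7. Proof of Proposition 5

Take $s=\lceil\Lambda^2\rceil$, $n\ge\Lambda^7$, $S_0=\{2,\dots,s+1\}$, $\theta^0=\mathbf 1_{S_0}$ and $c=\Lambda^{-1/4}$. In (M), replace the null column $X_1$ by
$$\sqrt{1-c^2}\,X_1+cs^{-1/2}\sum_{j\in S_0}X_j .$$
Then $\Sigma$ has unit diagonal and $\|\Sigma-I\|_{\rm op}=c$.

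Inequality (2) holds with $H_0=\{s+2,\dots,p\}$. The bounds (5) hold with $v^\top\Sigma v'$ in place of $\langle v,v'\rangle$. So the proofs of Lemmas 6 and 7 apply unchanged. Since $sL/\sqrt n\to0$, w.h.p. we have, for all $j\le s+1$ and $\theta\in G_j$,
$$Z_j(\theta)=(1+o(1))\sum_{k\ne j}\Sigma_{jk}(\theta^0-\theta)_k+O(\sqrt{\log s}).$$

For $j\in S_0$, the sum is $-c\theta_1/\sqrt s=O(c\sqrt L)=o(\sqrt\Lambda)$. So $H_j\le p^{o(1)}$, and (4) gives
$$\Pi(G,\ S\cap S_0\ne\emptyset)\le s^2p^{-1+o(1)}\to0 .$$
For $j=1$ and $S\cap S_0=\emptyset$, the sum is $c\sqrt s\sim\Lambda^{3/4}$. So $H_1\ge e^{\Lambda^{3/2}/3}$, and (4) gives
$$\Pi(G,\ S\cap S_0=\emptyset,\ 1\notin S)\lesssim pe^{-\Lambda^{3/2}/3}\to0 .$$

Thus $\ell_1\to0$ and $\min_{j\in S_0}\ell_j\to1$ in probability. W.h.p., both rules select the null index 1, the rule $\mathcal T_t$ selects no signal, and signals make up at most a fraction $t+o(1)$ of $\mathcal C_t$. ∎
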